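\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\title{On the Undecidability of Being\\an Automaton Semigroup}
\author{Claude}
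\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace*{-3\baselineskip}

\begin{abstract}
We study which commutative semigroups are generated by a deterministic finite-state letter-to-letter transducer. First, we settle the cancellative case: a finitely generated, cancellative, commutative semigroup is an automaton semigroup if and only if it is a monoid or has rank at least two. Then, we show that no effective classification exists without cancellativity. It is undecidable whether a finitely presented commutative monoid is an automaton semigroup, even if the monoid is given by diagonal $2 \times 2$ matrices over the rationals. This holds for complete and for partial automata. The proof rests on a new obstruction, which turns a generating automaton into a periodic morphism of Cayley digraphs. Finally, we show that it is undecidable whether the commutative monoid generated by a given partial automaton can also be generated by a complete one.
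\end{abstract}

\section{Introduction}

A small automaton can generate a very complicated group or semigroup, and many questions about the generated structure admit no algorithmic answer. Gillibert showed this for the finiteness of automaton semigroups \cite{gillibertFiniteness} and for the order of elements in automaton groups \cite{gillibertOrder}. D'Angeli, Rodaro and W\"achter did the same for the freeness of automaton semigroups \cite{freeness}. In these results, the automaton is given and the semigroup is unknown.

The structure theory of automaton semigroups, begun by Cain \cite{cain} and continued by Brough and Cain \cite{broughCain}, asks the converse question: given a semigroup, is there an automaton generating it? There are some general necessary conditions. An automaton semigroup is finitely generated and residually finite, and its word problem is decidable. Beyond these, few obstructions are known. Cain proved that the free semigroup of rank one is not an automaton semigroup \cite[Proposition~4.3]{cain}. Brough and Cain extended this to its subsemigroups \cite[Theorem~15]{broughCain} and pointed out that a general technique for such results is missing. D'Angeli, Rodaro and W\"achter extended it further to direct and semidirect products with these subsemigroups \cite[Theorems~18 and~19]{structure}.

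The last three authors also considered partial automata and asked whether these generate more semigroups than complete ones \cite[Open Problem~5]{structure}. They proved that this is equivalent to a question of Cain on removing an adjoined zero \cite[Open problem~5.3]{cain}.

Finitely generated commutative semigroups are the natural place to look for a complete answer to the converse question. They are all finitely presented and residually finite, so the general conditions exclude none of them. The known facts suggest a simple picture: the free commutative semigroups of rank at least two are automaton semigroups \cite{cain}, and the negative examples are close to $(\N \setminus \{0\}, +)$. We will see that this picture is correct for cancellative semigroups and fails completely in general.

After some preliminaries, we show that a finitely generated, cancellative, commutative semigroup is an automaton semigroup if and only if it is a monoid or its group of differences has rank at least two (Theorem~\ref{thm:cancellative}). In particular, one can decide whether finitely many rational numbers generate an automaton semigroup under multiplication.

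Our main result is that the same question for \emph{pairs} of rational numbers is undecidable (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). From a set of Wang tiles, we compute finitely many diagonal $2 \times 2$ matrices over $\Q$ which generate an automaton semigroup if and only if the tiles admit a periodic tiling of the plane. Thus, no algorithm recognizes automaton semigroups, even among finitely presented commutative monoids. The difficulty is that we have to control \emph{all} automata which might generate a given monoid. We do this with an obstruction (Proposition~\ref{prop:obstruction}) showing that, for a certain family of monoids, every generating automaton contains a non-trivial periodic morphism between Cayley digraphs of abelian groups. The digraphs can then be designed so that these morphisms encode tilings.

In the last section, we use the same construction to compare partial and complete automata. We show that it is undecidable whether the semigroup generated by a given partial automaton is a complete automaton semigroup, even if it is promised to be a commutative monoid (Theorem~\ref{thm:partial}). In particular, the two classes differ.

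Several ingredients are taken from earlier work. Our positive results use variants of the adding machine. The rank one case of Theorem~\ref{thm:cancellative} is the argument of \cite{broughCain, structure}. Forcing the shape of a morphism by a subgraph without symmetries is a standard device in the theory of graph homomorphisms \cite{hellNesetril}. The undecidable problem we start from is due to Gurevich and Koryakov \cite{gurevichKoryakov}. Tilings also underlie \cite{gillibertFiniteness}, where the tiles form the transitions of one explicit automaton.

\section{Automaton Semigroups}

\paragraph*{Semigroups.}
All semigroups in this paper are non-empty and commutative, and we write them additively (except for numbers and matrices under multiplication). Accordingly, $0$ denotes an identity element, and $\N$ contains $0$. As usual, $S^0$ is the semigroup obtained from $S$ by adjoining an absorbing element, which we denote by $z$. A cancellative semigroup $S$ embeds into its group of differences, and the \emph{rank} of $S$ is the torsion-free rank of this group.

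\paragraph*{Automata.}
We follow the terminology of \cite{structure}. An \emph{automaton} has a finite state set $Q$, a finite alphabet $\Sigma$ and a partial transition function $Q \times \Sigma \to \Sigma \times Q$, written $(q, a) \mapsto (q \circ a, q \cdot a)$. It is \emph{complete} if this function is total. Every state induces a length-preserving partial function on $\Sigma^*$. The semigroup generated by these functions is an \emph{automaton semigroup}, and it is a \emph{complete automaton semigroup} if the automaton is complete. We use two known facts.
\begin{itemize}
  \item If $S$ is an automaton semigroup, then $S^0$ is a complete automaton semigroup \cite[Corollary~8]{structure}.
  \item If $S^0$ is an automaton semigroup, then so is $S$ \cite[Proposition~13]{structure}.
\end{itemize}

\paragraph*{Recursions.}
Since we start from a semigroup, it is convenient to treat all its elements as states. A \emph{recursion} for $S$ over an alphabet $\Sigma$ is a partial function $S \times \Sigma \to \Sigma \times S$, $(s, a) \mapsto (s \circ a, s \cdot a)$, with the following property: $s + t$ is defined on $a$ if and only if $t$ is defined on $a$ and $s$ is defined on $t \circ a$, and in this case
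\begin{equation}\label{eq:recursion}
  (s + t) \circ a = s \circ (t \circ a), \qquad (s + t) \cdot a = s \cdot (t \circ a) + t \cdot a .
\end{equation}
This is the usual notion of a wreath recursion (see \cite{cain, broughCain}), extended to partial functions. We call $s \cdot a$ a \emph{section} of $s$. Both operations extend to words, and the elements $s \cdot u$ with $u \in \Sigma^*$ are the \emph{iterated sections} of $s$.

We write $s \approx t$ if $s$ and $t$ induce the same partial function on $\Sigma^*$. This is a congruence. We have $s \approx t$ if and only if, for every letter $a$, either both elements are undefined on $a$, or $s \circ a = t \circ a$ and $s \cdot a \approx t \cdot a$.

A recursion is \emph{faithful} if $\approx$ is equality, and it is \emph{finite-state} if every element has only finitely many iterated sections. By \eqref{eq:recursion}, it suffices to check the latter for a generating set. Recursions over disjoint alphabets can be combined into a single recursion over the union of the alphabets.

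\begin{lemma}\label{lem:recursion}
  A finitely generated semigroup is generated by an automaton over $\Sigma$ if and only if it has a faithful, finite-state recursion over $\Sigma$. Complete automata correspond to total recursions.
\end{lemma}
\begin{proof}
  Let $S$ be generated by an automaton, and let $s \in S$ be defined on the letter $a$. There is a unique partial function $s \cdot a$ with $s \circ au = (s \circ a)\bigl((s \cdot a) \circ u\bigr)$ for all $u \in \Sigma^*$. If $s$ is a sum of $n$ states, then so is $s \cdot a$. This gives a faithful, finite-state recursion. Conversely, take the iterated sections of a finite generating set as the states of an automaton.
\end{proof}

\paragraph*{Rounding.}
Most of our recursions come from rounding a linear map. Let $K$ be an abelian group and $K_0$ a subgroup of finite index. We say that $F: K \to K$ is \emph{$K_0$-linear} if $F(k + k_0) = F(k) + F(k_0)$ for all $k \in K$ and $k_0 \in K_0$. In this case,
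\begin{equation}\label{eq:rounding}
  s \circ (k + K_0) = k + s + K_0, \qquad s \cdot (k + K_0) = F(k + s) - F(k)
\end{equation}
is a well-defined total recursion for $K$ over the alphabet $K / K_0$. If $s \circ a = t \circ a$ for a letter $a$, then
\begin{equation}\label{eq:difference}
  s - t \in K_0 \quad\text{and}\quad s \cdot a - t \cdot a = F(s - t) .
\end{equation}
The recursion restricts to a subsemigroup $S$ of $K$ whenever all sections of the generators of $S$ lie in $S$.

\begin{example}
  For $K = \Z$, $K_0 = 2\Z$ and $F(k) = \floor{k/2}$, the sections of $1$ are $0$ and $1$. This is the adding machine. The recursion restricts to $\N$, but not to $\N \setminus \{ 0 \}$.
\end{example}

\section{Cancellative Automaton Semigroups}

The adding machine uses the identity element to say that there is no carry. In a semigroup without identity, we will instead use two generators of the same weight, one meaning ``carry'' and the other meaning ``no carry''. This is possible exactly from rank two on.

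\begin{theorem}\label{thm:cancellative}
  For a finitely generated, cancellative, commutative semigroup $S$, the following are equivalent:
  \begin{enumerate}[label=(\alph*), nosep]
    \item $S$ is a complete automaton semigroup;
    \item $S$ is an automaton semigroup;
    \item $S$ is a monoid or has rank at least two.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $K$ be the group of differences of $S$, let $r$ be its rank and let $e$ be the exponent of its torsion subgroup. Fix a finite generating set $Q_0$ of $S$. If $S$ is not a monoid, then no element of $S$ has finite order in $K$. By Gordan's theorem on linear inequalities, there is then a homomorphism $K \to \Q$ which is positive on $Q_0$. Clearly, (a) implies (b).

  \emph{(b) implies (c).} Suppose that an automaton generates $S$ and that (c) fails. Then $r = 1$, and there is a homomorphism $d: K \to \Z$ which is positive on $S$ and whose kernel is the torsion subgroup. Let $q$ and $q'$ be states on which $d$ is minimal and maximal, respectively, and put $s = e\,d(q')\,q = e\,d(q)\,q'$. For $j \geq 1$, every iterated section of $js$ is a sum of $j e\,d(q')$ states and also a sum of $j e\,d(q)$ states. Its value under $d$ is, therefore, both at least and at most $j\,d(s)$. Hence, $js$ has at most $|\ker d|$ iterated sections. Automata with this many states over a fixed alphabet induce only finitely many partial functions, but the elements $js$ are pairwise distinct. This is a contradiction.

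  \emph{(c) implies (a).} We will choose homomorphisms $\lambda_1, \dots, \lambda_r: K \to \Z$ whose common kernel is the torsion subgroup, and we put $\lambda_0 = 0$. We will also choose a torsion-free subgroup $K_0$ of finite index and $K_0$-linear maps $F_0, \dots, F_r$. Our recursion is the combination of the corresponding recursions \eqref{eq:rounding}.

  First, let $S$ be a monoid. If $S$ has a unit $g$ of infinite order, choose the $\lambda_i$ arbitrarily. Otherwise, the cone spanned by $S$ in $K \otimes \Q$ contains no line, so we may choose the $\lambda_i$ non-negative on $S$. In this case, let $g \in S$ be any element of infinite order (or $g = 0$ if $r = 0$). Take $N \geq 1$ larger than all $|\lambda_i(q)|$ with $q \in Q_0 \cup \{ g \}$, and put
  \[
    K_0 = eNK, \qquad F_i(k) = \floor{\lambda_i(k) / N} g .
  \]
  All iterated sections of the generators at non-empty words lie in $\{ 0, g, -g \} \cap S$. We obtain a total, finite-state recursion for $S$. For later use, let $\xi = g$ and $N' = N$.

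  Second, suppose that $S$ is not a monoid and that $r \geq 2$. The polyhedron of all $d \in \Hom(K, \Q)$ with $d(q) \geq 1$ for $q \in Q_0$ is non-empty and contains no line. At a vertex $d$, at least $r$ linearly independent inequalities are tight. Thus, there are $g_0, g_1 \in Q_0$ with $d(g_0) = d(g_1) = 1$ such that $\xi = g_1 - g_0$ has infinite order. Choose the $\lambda_i$ arbitrarily, take $N$ larger than all $|\lambda_i(q)|$ with $q \in Q_0$, and take $c \geq 1$ such that $cd$ has integer values. Put $N' = 2N$ and
  \[
    K_0 = 2ceNK, \qquad F_i(k) = \floor{d(k)} g_0 + \floor{\frac{\floor{d(k)} + \floor{\lambda_i(k)/N}}{2}} \xi .
  \]
  If we add a generator $q$ to $k$, then $\floor{d(k)}$ increases by some $D$ with $1 \leq D \leq \lceil d(q) \rceil$, and $\floor{\lambda_i(k)/N}$ changes by at most $1$. So the coefficient of $\xi$ increases by some $E$ with $0 \leq E \leq \lceil (D + 1)/2 \rceil \leq D$. The section is $(D - E) g_0 + E g_1$, which lies in $S$. For $q \in \{ g_0, g_1 \}$, we have $D = 1$, and the section is again $g_0$ or $g_1$. Thus, the recursion is finite-state also here.

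  It remains to show faithfulness. The set $\Delta = \{ s - t \mid s \approx t \}$ is a group. By \eqref{eq:difference}, it is contained in $K_0$ and invariant under all $F_i$. In both cases, we obtain
  \[
    F_i(\delta) - F_0(\delta) = \frac{\lambda_i(\delta)}{N'}\, \xi \in \Delta \qquad \text{for all } \delta \in \Delta .
  \]
  Suppose $\Delta \neq 0$. As $K_0$ is torsion-free, we have $r \geq 1$, and we can choose $\delta \in \Delta$ and $i$ such that $|\lambda_i(\delta)|$ is non-zero and minimal. There is some $j$ with $0 < |\lambda_j(\xi)| < N'$. Applying $\lambda_j$ to the displayed element contradicts minimality.
\end{proof}

\begin{corollary}\label{cor:dimensionOne}
  It is decidable whether finitely many rational numbers generate an automaton semigroup under multiplication. If they do, the semigroup is a complete automaton semigroup.
\end{corollary}
\begin{proof}
  Apart from the trivial semigroup, such a semigroup is $S$ or $S^0$ for a finitely generated subsemigroup $S$ of $\Q \setminus \{ 0 \}$. By the two facts quoted above, it suffices to test condition (c) for $S$. This is a question on linear equations and inequalities for the exponents in the prime factorizations of the generators.
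\end{proof}

\section{Non-Automaton Monoids}

We now add a single generator $w$ to a cancellative monoid and let it absorb certain elements. In any recursion, the relevant sections of absorbed elements have to be absorbed again. Together with the finite-state condition, this turns out to be very restrictive.

\paragraph*{The Monoids $M(G, B)$.}
Let $G$ be a free abelian group of finite rank and $B$ a finite subset. We write $nB$ for the set of sums of exactly $n$ elements of $B$. We call $B$ \emph{admissible} if it generates $G$ as a monoid and satisfies
\[
  0 \notin B \cup 2B \qquad\text{and}\qquad 0 \in 3B \cap 4B .
\]

\begin{definition}
  For admissible $B$, let $M = M(G, B)$ be the submonoid of $(\N \cup \{ \infty \}) \times \N \times G$ generated by $w = (\infty, 1, 0)$ and the elements $\widehat{b} = (1, 0, b)$ with $b \in B$.
\end{definition}

The monoid $M$ is the disjoint union of a cancellative submonoid $P$ and an ideal $I$:
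\[
  P = \{ (n, 0, \gamma) \mid n \in \N,\ \gamma \in nB \}, \qquad I = \{ (\infty, m, \gamma) \mid m \geq 1,\ \gamma \in G \} .
\]
For $s = (n, m, \gamma)$, we write $\deg s = n$ and $\pi(s) = \gamma$. A \emph{loop} is an element $\ell \in P$ with $\pi(\ell) = 0$. It is determined by its degree. There are no loops of degree $1$ or $2$, but there are loops $\ell_3$ and $\ell_4$ of degrees $3$ and $4$. The following facts are immediate.
\begin{enumerate}[label=(M\arabic*), nosep]
  \item We have $r + s = s$ if and only if $r = 0$, or $r$ is a loop and $s \in I$.
  \item For $p \in P$ and $s \in I$, the sum $p + s$ depends only on $\pi(p)$ and $s$.
  \item Every element of $P$ is a summand of a loop. All summands of elements of $P$ lie in $P$, and the only summand of $0$ is $0$.
\end{enumerate}

If we identify $G$ with $\Z^d$ and choose distinct odd primes $p_1, \dots, p_d$, then
\begin{equation}\label{eq:matrices}
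  (n, m, \gamma) \mapsto \diag\bigl( 2^{-n},\ 2^m p_1^{\gamma_1} \cdots p_d^{\gamma_d} \bigr) \qquad (\text{with } 2^{-\infty} = 0)
\end{equation}
embeds $M$ into the diagonal $2 \times 2$ matrices over $\Q$.

We can also compute a finite presentation of $M$ from $B$. A presentation of $P$, a finitely generated submonoid of a free abelian group, is computable by standard methods \cite{rosales}. It suffices to add the generator $w$ and the relations $w + \ell_3 = w = w + \ell_4$. Indeed, any $p, p' \in P$ with $\pi(p) = \pi(p')$ become equal after adding suitable multiples of $\ell_3$ and $\ell_4$ to each of them.

\paragraph*{Periodic Morphisms.}
A \emph{frame} is a non-empty subset $U \subseteq B$ with $U \subseteq 2U \cup 3U$ such that the monoid $L$ generated by $U$ is a group. Note that $L \neq 0$. A \emph{morphism} (for this frame) is a map $h: L \to G$ with
\[
  h(v + u) - h(v) \in B \qquad \text{for all } v \in L \text{ and } u \in U ,
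\]
that is, a homomorphism from the Cayley digraph of $(L, U)$ to that of $(G, B)$. It is \emph{$N$-periodic} if, for every $u$, the difference $h(v + u) - h(v)$ depends only on the class of $v$ modulo $NL$. It is \emph{trivial} if this difference is always $u$.

We state our obstruction for $M^0 \times A$ with an abelian group $A$. The case $A = 0$ is needed for the main theorem and the case $A = \Z$ in the last section.

\begin{proposition}\label{prop:obstruction}
  Let $B$ be admissible with a frame $U$, and let $A$ be a finitely generated abelian group. If $M(G, B)^0 \times A$ is generated by a complete automaton over $\Sigma$, then there is a non-trivial $N$-periodic morphism for $N = |\Sigma|!$.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:recursion}, there is a faithful, finite-state, total recursion for $M^0 \times A$ over $\Sigma$. We identify $M^0$ with $M^0 \times \{ 0 \}$ and put $J = I \times A$.

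  \emph{An action of $G$.} Let $X = \{ s \circ a \mid s \in J,\ a \in \Sigma \}$. For $x = s \circ a \in X$ and $p \in P$, the letter $p \circ x = (p + s) \circ a$ lies in $X$. By (M2), it depends only on $\pi(p)$ and $x$, and it equals $x$ if $p$ is a loop. Since $\pi(P) = G$, this defines an action of the group $G$ on $X$, which we also denote by $\circ$. The subgroup $NG$ acts trivially.

  \emph{Sections of loops.} Call $x \in X$ \emph{alive} if $x = s \circ a$ for some $s \in J$ and $a \in \Sigma$ such that $t = s \cdot a$ is not in $\{ z \} \times A$. In this situation, $\ell + s = s$ implies
  \begin{equation}\label{eq:absorbed}
    \ell \cdot x + t = t \qquad \text{for every loop } \ell .
  \end{equation}
  So $\ell \cdot x$ has $A$-component $0$ and is a loop by (M1). By (M3) and \eqref{eq:recursion}, we get $p \cdot x \in P \times A$ for all $p \in P$. Then $(p + s) \cdot a = p \cdot x + t$ shows that $p \circ x$ is alive as well.

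  Fix a letter $x$ which is alive, and let $Y$ be its orbit under $G$. For $p \in P$ and $y \in Y$, let $c(p, y) \in P$ be the first component of $p \cdot y$. We have
  \begin{equation}\label{eq:cocycle}
    c(p' + p, y) = c(p', p \circ y) + c(p, y) .
  \end{equation}
  Expanding $c(\ell + p, x)$ for a loop $\ell$ in both orders and cancelling $c(p, x)$ gives $c(\ell, p \circ x) = c(\ell, x)$. Thus, $c(\ell, y)$ does not depend on $y \in Y$, and it is additive in $\ell$. Any two non-zero loops have a common multiple, so there is a rational number $\mu \geq 0$ with $\deg c(\ell, y) = \mu \deg \ell$ for all loops $\ell$. Since $3\mu$ and $4\mu$ are integers, so is $\mu$. The iterated section $\ell_3 \cdot x^k$ is a loop of degree $3 \mu^k$. As the recursion is finite-state, we conclude $\mu \in \{ 0, 1 \}$.

  If $\mu = 0$, then $c(p, x) = 0$ for all $p \in P$ by (M3).

  \emph{The morphism for $\mu = 1$.} Here, we have $c(\ell, y) = \ell$ for all loops $\ell$. We claim that
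  \begin{equation}\label{eq:parallel}
    c(p, y) - p = c(p', y) - p' \qquad \text{whenever } \pi(p) = \pi(p') ,
  \end{equation}
  where the differences are taken in the group of differences of $P$. To see this, choose $p'' \in P$ with $\pi(p'') = -\pi(p)$. Then $p'' + p$ is a loop, and \eqref{eq:cocycle} gives $c(p, y) - p = p'' - c(p'', p \circ y)$. The same holds for $p'$, and we have $p \circ y = p' \circ y$.

  By \eqref{eq:parallel}, the formula $h_x(\pi(p)) = \pi(c(p, x))$ defines a map $h_x: G \to G$. It satisfies $h_x(0) = 0$ and
  \[
    h_x(v + u) - h_x(v) = \pi\bigl( c(\widehat{u}, v \circ x) \bigr) \qquad \text{for } v \in L,\ u \in U .
  \]
  We show that $c(\widehat{u}, y)$ has degree $1$ for all $u \in U$ and $y \in Y$. The restriction of $h_x$ to $L$ is then an $N$-periodic morphism.

  Suppose first that $c(\widehat{u}, y)$ has degree $0$, which means $c(\widehat{u}, y) = 0$. We have $u \in jU$ for some $j \in \{ 2, 3 \}$, so $p' = (j, 0, u)$ lies in $P$. By \eqref{eq:parallel}, the element $c(p', y) = p' - \widehat{u}$ is a loop of degree $1$ or $2$, which is impossible. Hence, all these degrees are at least $1$. Since $L$ is a group, there is a loop $\ell = \widehat{u}_n + \dots + \widehat{u}_1$ with $u_i \in U$ and $u_1 = u$. By \eqref{eq:cocycle}, the element $c(\ell, y) = \ell$ of degree $n$ is a sum of $n$ terms of degree at least $1$, one of which is $c(\widehat{u}, y)$. So this term has degree exactly $1$.

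  \emph{Conclusion.} Assume that all $N$-periodic morphisms are trivial. Then $h_x$ is the identity on $L$ for every letter $x$ which is alive and has $\mu = 1$. Choose $p_0 \in P$ with $\pi(p_0) \in NL \setminus \{ 0 \}$. It fixes every $x \in X$. Since the recursion is total, $z$ is defined on $x$, and $z + p_0 = z$ gives $z \cdot x + p_0 \cdot x = z \cdot x$. Therefore, $p_0 \cdot x$ has $A$-component $0$.

  Now let $s \in J$ and $a \in \Sigma$, and put $x = s \circ a$ and $t = s \cdot a$. We have
  \[
    (p_0 + s) \circ a = s \circ a \qquad\text{and}\qquad (p_0 + s) \cdot a = p_0 \cdot x + t .
  \]
  If $t \in \{ z \} \times A$, then $p_0 \cdot x + t = t$. Otherwise, $x$ is alive. If $\mu = 0$, then $p_0 \cdot x = 0$ and we get $t$ again. If $\mu = 1$, then $t \in J$ by \eqref{eq:absorbed} and (M1). In this case, we have $\pi(p_0 \cdot x) = h_x(\pi(p_0)) = \pi(p_0)$ and, thus, $p_0 \cdot x + t = p_0 + t$ by (M2).

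  So the sections of $p_0 + s$ and $s$ at $a$ either coincide or are $p_0 + t$ and $t$ for some $t \in J$. Induction on the length of the input word yields $p_0 + s \approx s$ for all $s \in J$. As $p_0 + w \neq w$, this contradicts faithfulness.
\end{proof}

\begin{corollary}\label{cor:obstruction}
  If all periodic morphisms for some frame in $B$ are trivial, then $M(G, B)$ is not an automaton semigroup.
\end{corollary}
\begin{proof}
  Otherwise, $M(G, B)^0$ would be a complete automaton semigroup, and we could apply Proposition~\ref{prop:obstruction} with $A = 0$.
\end{proof}

The following example is a one-dimensional version of the construction in the next section.

\begin{example}\label{ex:small}
  Let $G = \Z$ and $B = \{ 1, 2, 3, -4, -5 \}$. This set is admissible because of $1 + 3 - 4 = 1 + 1 + 2 - 4 = 0$. It is a frame itself because of
  \[
    1 = 2 + 3 - 4, \quad 2 = 1 + 1, \quad 3 = 1 + 2, \quad -4 = 1 - 5, \quad -5 = 3 - 4 - 4 .
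  \]
  In the Cayley digraph, six consecutive integers span a tournament, and every tournament on six vertices arises in this way. In increasing order, the out-degrees in this tournament are $3, 3, 3, 2, 2, 2$. Both triples with equal out-degree are ordered transitively, so the tournament has no non-trivial automorphism. Hence, every morphism is a translation on any six consecutive integers and is, therefore, trivial. It follows that the monoid generated by the six matrices
  \[
    \diag(0, 2) \qquad\text{and}\qquad \diag(\tfrac{1}{2}, 3^b) \quad (b \in B)
  \]
  is not an automaton semigroup.
\end{example}

\section{Automaton Monoids and Periodic Tilings}

\paragraph*{Tilings.}
A \emph{tile system} $\W = (W, H, V)$ consists of a non-empty finite set $W$ of tiles and two relations $H, V \subseteq W \times W$. Let $e_1 = (1, 0)$ and $e_2 = (0, 1)$. A \emph{tiling} is a map $\tau: \Z^2 \to W$ with
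\[
  (\tau(v), \tau(v + e_1)) \in H \quad\text{and}\quad (\tau(v), \tau(v + e_2)) \in V \qquad \text{for all } v \in \Z^2 .
\]
It is \emph{$N$-periodic} if it is invariant under $N\Z^2$, and \emph{periodic} if this holds for some $N \geq 1$. Sets of Wang tiles are a special case. By a theorem of Gurevich and Koryakov \cite{gurevichKoryakov}, it is undecidable whether a given tile system has a periodic tiling.

\paragraph*{A Rigid Frame.}
Our frame does not depend on the tiles. It is
\begin{align*}
  U = {}& \{ (0, 1), (0, 2) \} \cup \{ (1, y) \mid -2 \leq y \leq 2 \} \\
        & {}\cup \{ (2, y) \mid -2 \leq y \leq 0 \} \cup \{ (-2, -1), (-2, -2) \} .
\end{align*}
For every non-zero $v \in \{ -2, \dots, 2 \}^2$, exactly one of $v$ and $-v$ lies in $U$. A \emph{box} is a translate of $\{ 0, 1, 2 \}^2$.

\begin{lemma}\label{lem:frame}
  The set $U$ is admissible in $\Z^2$ and satisfies $U \subseteq 2U \cup 3U$. Every map $f: \Z^2 \to \Z^2$ with $f(v + u) - f(v) \in U$ for all $v \in \Z^2$ and $u \in U$ is a translation.
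\end{lemma}
\begin{proof}
  Clearly, $0 \notin U \cup 2U$. We have
  \[
    (-2, -2) + (1, 1) + (1, 1) = 0 = (-2, -2) + (1, 1) + e_1 + e_2 ,
  \]
  and the second equation also shows that $U$ generates $\Z^2$ as a monoid. The inclusion $U \subseteq 2U \cup 3U$ follows from
  \begin{align*}
    (0, 1) &= (-2, -1) + (1, 1) + (1, 1), & (0, 2) &= (0, 1) + (0, 1), \\
    (1, -2) &= (-2, -2) + (1, 0) + (2, 0), & (1, y) &= (1, y - 1) + (0, 1) \quad (y \geq -1), \\
    (-2, -2) &= (-2, -1) + (-2, -1) + (2, 0), & (-2, -1) &= (-2, -2) + (0, 1), \\
    (2, y) &= (1, y) + (1, 0) .
  \end{align*}

  Every box spans a tournament in the Cayley digraph of $(\Z^2, U)$. Give the point $(x, y) \in \{ 0, 1, 2 \}^2$ the number $3x + y + 1$. All arcs go from smaller to larger numbers, except for $8 \to 1$, $9 \to 1$ and $9 \to 2$. The out-degrees are $6, 6, 6, 5, 4, 3, 2, 2, 2$. The triples $\{ 1, 2, 3 \}$ and $\{ 7, 8, 9 \}$ are ordered transitively, so the tournament has no non-trivial automorphism.

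  The map $f$ sends a box to nine distinct points whose coordinates differ by at most $2$, that is, onto a box. It does so by an isomorphism of tournaments, which has to be the translation between the two boxes. Since neighbouring boxes overlap, $f$ is a translation.
\end{proof}

\paragraph*{The Monoid of a Tile System.}
Fix a tile system $\W$. A \emph{colour} is an element $\alpha$ of $C = W \times (\Z/3\Z)^2$. We call its components the \emph{tile} and the \emph{phase} of $\alpha$. Let $\varepsilon_\alpha$ be the standard basis vectors of $\Z^C$. A \emph{root} is a vector $\varepsilon_\beta - \varepsilon_\alpha$ with $\alpha \neq \beta$; it determines the pair $(\alpha, \beta)$. Let $R$ be the group generated by the roots.

We say that a pair $(\alpha, \beta)$ of colours \emph{fits} $u \in U$ if
\begin{itemize}[nosep]
  \item the phase of $\beta$ minus the phase of $\alpha$ is $u$ modulo $3$, and
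  \item the pair of their tiles lies in $H$ if $u = e_1$, and in $V$ if $u = e_2$.
\end{itemize}
No element of $U$ vanishes modulo $3$, so this implies $\alpha \neq \beta$. We put $G = \Z^2 \times \Z \times R$ and
\begin{align*}
  B = {}& \{ (u, 0, 0) \mid u \in U \} \\
        & {}\cup \{ (u, k, \varepsilon_\beta - \varepsilon_\alpha) \mid u \in U,\ k \in \{ -1, 0, 1 \},\ (\alpha, \beta) \text{ fits } u \} .
\end{align*}
We identify $\Z^2$ with $\Z^2 \times \{ 0 \} \times \{ 0 \}$.

The set $B$ is admissible. Its first components lie in $U$, which gives $0 \notin B \cup 2B$, and it contains $U$, which gives $0 \in 3B \cap 4B$. The monoid generated by $B$ contains $\Z^2$. The vectors $(1, 1)$ and $(1, 2)$ generate $(\Z/3\Z)^2$ and impose no condition on tiles. Thus, any colour can be joined to any colour by a non-empty chain of fitting pairs. Summing along such chains, we find all $(0, 0, \varepsilon_\beta - \varepsilon_\alpha)$ and, using closed chains, also $(0, \pm 1, 0)$ in the monoid. So $B$ generates $G$.

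By Lemma~\ref{lem:frame}, $U$ is a frame in $B$ with $L = \Z^2$. We define $M_\W = M(G, B)$.

\begin{lemma}\label{lem:soundness}
  If there is a non-trivial $N$-periodic morphism $\Z^2 \to G$, then $\W$ has an $N$-periodic tiling.
\end{lemma}
\begin{proof}
  Let $h$ be such a morphism, and let $\rho: \Z^2 \to R$ be its last component. By Lemma~\ref{lem:frame}, the first component of $h$ is a translation. So, for $u \in U$, either $h(v + u) - h(v) = (u, 0, 0)$, or $\rho(v + u) - \rho(v) = \varepsilon_\beta - \varepsilon_\alpha$ for a pair $(\alpha, \beta)$ which fits $u$. Since $h$ is non-trivial, the second case occurs somewhere.

  For two points $v, v'$ of a box, $\rho(v') - \rho(v)$ is thus zero or a root whose phases differ by $v' - v$. It follows that $\rho$ is either constant or injective on each box. Indeed, $\rho(v) = \rho(v') \neq \rho(v'')$ implies $v'' - v \equiv v'' - v' \pmod{3}$ and, hence, $v = v'$. Neighbouring boxes share six points, and $\rho$ is non-constant on some box. Therefore, $\rho$ is injective on all boxes.

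  Fix a point $v_0$ in a box. The eight roots $\rho(v) - \rho(v_0)$ for the other points $v$ differ pairwise by roots. Two roots $\varepsilon_\beta - \varepsilon_\alpha$ and $\varepsilon_{\beta'} - \varepsilon_{\alpha'}$ differ by a root only if exactly one of $\alpha = \alpha'$ and $\beta = \beta'$ holds. Consequently, the eight roots all have the same $\alpha$ or all have the same $\beta$. On the box, we can thus write
  \begin{equation}\label{eq:colours}
    \rho(v) = t + \sigma \varepsilon_{\chi(v)}
  \end{equation}
  with $t \in \Z^C$, $\sigma \in \{ 1, -1 \}$ and an injective map $\chi$ into $C$. Any three values of $\rho$ on the box determine $t$ and $\sigma$: in every coordinate, at least two of the three values agree with $t$, and a deviation from $t$ has sign $\sigma$. Hence, neighbouring boxes have the same $t$ and $\sigma$, and \eqref{eq:colours} holds on all of $\Z^2$.

  If $\sigma = 1$, then $(\chi(v), \chi(v + e_i))$ fits $e_i$ for $i \in \{ 1, 2 \}$, and the tiles of the colours $\chi(v)$ form a tiling. If $\sigma = -1$, then $(\chi(v + e_i), \chi(v))$ fits $e_i$, and we use the tiles of the colours $\chi(-v)$ instead. The root $\rho(v + e_1) - \rho(v)$ determines $\chi(v)$, so the tiling is $N$-periodic.
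\end{proof}

For the converse, the tiling allows us to replace the generators $(u, 0, 0)$ by coloured ones. These have room for a carry in their middle component.

\begin{lemma}\label{lem:completeness}
  If $\W$ has a periodic tiling, then $M_\W$ is a complete automaton semigroup.
\end{lemma}
\begin{proof}
  Let $\tau$ be a periodic tiling, and put $\chi(v) = (\tau(v), v \bmod 3)$. Then $(\chi(v), \chi(v + u))$ fits $u$ for all $v \in \Z^2$ and $u \in U$. Let $\lambda_1, \dots, \lambda_d$ be a basis of $\Hom(G, \Z)$ in which $\lambda_1$ is the projection to the middle factor. Choose $N$ such that $\chi$ is invariant under $N\Z^2$ and $N > |\lambda_i(b)|$ for all $i$ and all $b \in B$. We combine three kinds of total recursions, over disjoint copies of their alphabets. Throughout, let $s = (n, m, \gamma) \in M_\W$.

  \emph{Counting in $G$.} For $1 \leq i \leq d$, define $F_i: G \to G$ by
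  \[
    F_i(y) = \bigl( v,\ \floor{\lambda_i(y) / N},\ \varepsilon_{\chi(v)} - \varepsilon_{\chi(0)} \bigr), \qquad \text{where $v \in \Z^2$ is the first component of $y$.}
  \]
  This map is $NG$-linear, and $F_i(y + b) - F_i(y) \in B$ for all $y \in G$ and $b \in B$. Over the alphabet $\Sigma_i = G / NG$, we put
  \[
    s \circ (y + NG) = y + \gamma + NG, \qquad s \cdot (y + NG) = \bigl( n,\ m,\ F_i(y + \gamma) - F_i(y) \bigr) .
  \]
  This satisfies \eqref{eq:recursion}. The sections of $\widehat{b}$ are of the form $\widehat{b'}$ with $b' \in B$, and all sections of $w$ equal $w$. In particular, all sections lie in $M_\W$.

  \emph{Counting $n$.} Over $\Sigma' = \{ 0, 1, 2, 3, \bot \}$, we put $s \circ \bot = \bot$ and $s \cdot \bot = 0$ and, for $j \neq \bot$,
  \begin{align*}
    s \circ j &= (j + n) \bmod 4, & s \cdot j &= \floor{(j + n)/4} \ell_3 && \text{if } s \in P, \\
    s \circ j &= \bot, & s \cdot j &= w && \text{if } s \in I .
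  \end{align*}
  This satisfies \eqref{eq:recursion} because $w$ absorbs $\ell_3$.

  \emph{Counting $m$.} Over $\Sigma'' = \{ 0, 1, 2, 3 \}$, we put $s \circ j = (j + m) \bmod 4$ and $s \cdot j = \floor{(j + m)/4} \ell_3$.

  The generating set $\{ 0, w, \ell_3 \} \cup \{ \widehat{b} \mid b \in B \}$ is closed under all sections, so the combined recursion is finite-state. We show that it is faithful.

  Suppose that some pair $s \approx t$ has $\delta = \pi(s) - \pi(t) \neq 0$. Choose the pair and $i$ such that $|\lambda_i(\delta)|$ is non-zero and minimal. By \eqref{eq:difference}, the sections of $s$ and $t$ at a letter of $\Sigma_i$ form an equivalent pair whose values under $\lambda_1 \pi$ differ by $\lambda_i(\delta)/N$. This contradicts minimality. So $s \approx t$ implies $\pi(s) = \pi(t)$.

  Next, suppose that some equivalent $s, t \in P$ have different degrees, and choose them with $|\deg s - \deg t|$ minimal. Their outputs at $0 \in \Sigma'$ show that this difference is divisible by $4$. Their sections at this letter are equivalent loops whose degrees differ by three quarters of it, which is again a contradiction. So equivalent elements of $P$ are equal.

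  The outputs on $\Sigma'$ separate $P$ from $I$. Finally, let $s, t \in I$ be equivalent, with middle components $m$ and $m'$. The outputs at $0 \in \Sigma''$ give $m \equiv m' \pmod 4$. The sections at this letter are equivalent elements of $P$, which gives $\floor{m/4} = \floor{m'/4}$. Thus, $s = t$.
\end{proof}

Putting the pieces together, we obtain our main result.

\begin{theorem}\label{thm:main}
  From a tile system $\W$, one can compute a finite presentation of the commutative monoid $M_\W$, as well as finitely many diagonal $2 \times 2$ matrices over $\Q$ which generate it. The following are equivalent:
  \begin{enumerate}[label=(\alph*), nosep]
    \item $\W$ has a periodic tiling;
    \item $M_\W$ is a complete automaton semigroup;
    \item $M_\W$ is an automaton semigroup.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The set $B$ is computable from $\W$, and we have seen in and after \eqref{eq:matrices} how to obtain the matrices and the presentation. Lemma~\ref{lem:completeness} shows that (a) implies (b), which trivially implies (c). If (c) holds, then there is a non-trivial periodic morphism by Corollary~\ref{cor:obstruction}, and Lemma~\ref{lem:soundness} yields (a).
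\end{proof}

\begin{corollary}\label{cor:main}
  It is undecidable whether a finitely presented commutative monoid is an automaton semigroup, and whether it is a complete automaton semigroup. Both problems are also undecidable for monoids given by finitely many diagonal $2 \times 2$ matrices over $\Q$.
\end{corollary}

By Corollary~\ref{cor:dimensionOne}, the dimension $2$ is optimal.

\begin{remark}
  The undecidability comes entirely from the finiteness of the state set: every $M_\W$ has a faithful total recursion, so it is \emph{self-similar}. To see this, let $\kappa = (0, 1, 0) \in G$. As $B$ is admissible, there is some $D \geq 1$ with $0, \kappa, -\kappa \in DB$. In the proof of Lemma~\ref{lem:completeness}, use $F_i(y) = \floor{\lambda_i(y)/N} \kappa$ and replace $n$ by $Dn$ in the sections over $\Sigma_i$. This needs no tiling, and the proof of faithfulness is unchanged.
\end{remark}

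We have shown that the problem is at least as hard as the periodic tiling problem, but we have not determined its exact degree.

\begin{problem}
  Is the set of finite presentations of commutative automaton semigroups recursively enumerable?
\end{problem}

\section{Complete and Partial Automaton Semigroups}

Theorem~\ref{thm:main} does not distinguish partial from complete automata. This changes for the monoid $M^0 \times \Z$. A partial automaton can store all carries in the factor $\Z$, because it may leave $z$ undefined on the letters doing so. A complete automaton cannot, and this was the point where the proof of Proposition~\ref{prop:obstruction} used $z$.

\begin{proposition}\label{prop:alwaysPartial}
  For every admissible $B$, the monoid $M(G, B)^0 \times \Z$ is generated by a partial automaton, which can be computed from $B$.
\end{proposition}
\begin{proof}
  Let $T = M^0 \times \Z$ and $g = (0, 1) \in T$. Consider the following finitely many partial maps $\lambda$ from $T$ to $\Z$, where $(n, m, \gamma)$ denotes the component in $M$:
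  \begin{itemize}[nosep]
    \item the projection $\lambda_0$ to the factor $\Z$, defined everywhere;
    \item $m$ and the coordinates of $\gamma$ in a basis of $G$, defined on $M \times \Z$;
    \item $n$, defined on $P \times \Z$.
  \end{itemize}
  Each of them is defined on $s + t$ if and only if it is defined on $s$ and on $t$, and it is additive there. Together, their domains and values separate the elements of $T$.

  The set $Q = \{ 0, g, -g, w, z \} \cup \{ \widehat{b} \mid b \in B \}$ generates $T$. Choose $N$ larger than the absolute values of all our maps on $Q$. For every $\lambda$, take a new copy of the alphabet $\{ 0, \dots, N - 1 \}$ and put
  \[
    s \circ j = (j + \lambda(s)) \bmod N, \qquad s \cdot j = \floor{(j + \lambda(s)) / N} g
  \]
  if $\lambda(s)$ is defined. Otherwise, $s$ is undefined on these letters. This is a recursion, and all sections of elements of $Q$ lie in $\{ 0, g, -g \}$. So it restricts to an automaton with state set $Q$, which is clearly computable.

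  If $s \approx t$, then the same maps $\lambda$ are defined on $s$ and on $t$. Suppose that $\lambda(s) \neq \lambda(t)$ for some such pair and some $\lambda$, and choose them with $|\lambda(s) - \lambda(t)|$ minimal. The outputs show that this difference is divisible by $N$. The sections are equivalent, and their values under $\lambda_0$ differ by $(\lambda(s) - \lambda(t))/N$. This contradicts minimality, so the recursion is faithful.
\end{proof}

In particular, every $M_\W$ embeds into an automaton semigroup. Hence, no property which passes to subsemigroups can explain why some of them are not automaton semigroups.

\begin{theorem}\label{thm:partial}
  It is undecidable whether the semigroup generated by a given partial automaton is a complete automaton semigroup, even if this semigroup is promised to be a commutative monoid. Among the positive instances, the least alphabet size of a complete generating automaton is not bounded by any computable function of the partial automaton.
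\end{theorem}
\begin{proof}
  Given a tile system $\W$, compute a partial automaton generating $T = M_\W^0 \times \Z$ by Proposition~\ref{prop:alwaysPartial}. If $T$ is generated by a complete automaton over $\Sigma$, then $\W$ has a $|\Sigma|!$-periodic tiling by Proposition~\ref{prop:obstruction} and Lemma~\ref{lem:soundness}.

  Conversely, suppose that $\W$ has a periodic tiling. By Lemma~\ref{lem:completeness}, $M_\W^0$ has a faithful, finite-state, total recursion, and so does $\Z$ (the adding machine). We combine them over disjoint alphabets, letting each letter act on its own component and leave the other component of the section unchanged. The result is a faithful, finite-state, total recursion for $T$.

  So $T$ is a complete automaton semigroup if and only if $\W$ has a periodic tiling, which proves the first statement. A computable bound on $|\Sigma|$ would give a computable bound on the period and, thus, would decide the existence of a periodic tiling. This proves the second statement.
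\end{proof}

\begin{remark}
  Every negative instance $T$ is an automaton semigroup but not a complete one, while $T^0$ is a complete automaton semigroup. So \cite[Open Problem~5]{structure} and \cite[Open problem~5.3]{cain} have negative answers already for commutative monoids. By Propositions~\ref{prop:obstruction} and~\ref{prop:alwaysPartial}, an explicit instance is $M(\Z, B)^0 \times \Z$ for the set $B$ from Example~\ref{ex:small}. By Theorem~\ref{thm:cancellative}, there is no cancellative commutative instance.
\end{remark}

\end{document}
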